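\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\alg}{\textsc{ImplicitFilter}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\med}{med}

\title{Implicit Downweighting for Fast Robust Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Hopkins and Li showed that the mean of a distribution on $\R^d$ can be estimated in time $\tO(nd)$ from $n$ samples, an $\e$-fraction of them corrupted. The error is $O(\sqrt\e)+\tO(\sqrt{d/n})$ if the covariance is bounded, and $O(\e\sqrt{\log(1/\e)}+\sqrt{d/n})$ if the distribution is isotropic and sub-Gaussian. We give a short, self-contained proof. One algorithm covers both cases. It repeats one step a fixed number of times: project the data on a direction found by power iteration, and divide each weight by one plus a fixed multiple of the point's score. It uses no sketch, no eigenvalue estimate, no stopping rule and no search for a step size. The analysis never has to show that a step removes more weight from outliers than from inliers. The proof applies to every $\e<1/2$ and removes the logarithmic factor from the first error bound.
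\end{abstract}

\section{Introduction}

This paper is about the following question: \emph{how little is needed to estimate a high-dimensional mean robustly in nearly-linear time?}

\textbf{Robust mean estimation.}
We receive $n$ samples from a distribution on $\R^d$ after an adversary has replaced an $\e$-fraction of them, and we want the mean. Polynomial-time algorithms with (nearly) dimension-independent error go back to \cite{DKKLMS,LRV}. Dong, Hopkins and Li \cite{DHL} reached running time $\tO(nd)$ for all small $\e$, under either a bounded covariance or a sub-Gaussian assumption. Their proof and its later simplifications \cite{DKKLT,DKPP22} analyze \emph{filters}. A filter keeps a weight $w_i$ on each point, computes scores $\tau_i\ge0$ that tend to be large on outliers, and lowers the weights of points with large scores.

\textbf{Our contribution.}
We change the rule by which weights are lowered. Under the new rule, the two things a filter must do, sparing the inliers and suppressing the outliers, both follow from one identity. Most of the usual machinery can then be dropped.

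\subsection{Why are fast filters complicated?}

\emph{Outliers can occupy many directions.}
Filtering along the top eigenvector of the covariance may take $\Omega(d)$ rounds. The remedy is to score points against a matrix exponential \cite{DHL} or a matrix power \cite{DKKLT,DKPP22}, and to approximate these scores by a Johnson--Lindenstrauss sketch.

\emph{Scores can be very large.}
The usual update $w_i\leftarrow(1-\lambda\tau_i)w_i$ needs $\lambda\le1/\max_i\tau_i$, so one step may achieve little. Fast filters therefore repeat it in an inner routine, and search for the moment to stop.

\emph{Every step has to be justified.}
The usual invariant is that outliers lose more weight than inliers. A step preserves it only while the total score is large. The algorithm must test for this, and the proof must bound the outliers' share of the score from below. In \cite{DHL} the sub-Gaussian case needs a second algorithm for this purpose.

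\subsection{Implicit downweighting}

We fix the number of rounds $T$ and the step size $\lambda$ in advance, and use the update
\begin{equation}\label{eq:implicit}
w_i'=\frac{w_i}{1+\lambda\tau_i},\qquad\text{equivalently}\qquad w_i-w_i'=\lambda\,w_i'\tau_i .
\end{equation}
It is valid however large the scores are, and the \emph{new} weight appears on the right of the identity. Suppose that in every round the weighted score of the inliers is at most $\xi$, and take $\lambda=\e/(T\xi)$.

Summed over inliers, \eqref{eq:implicit} says that they lose at most $\lambda\xi$ per round, hence at most $\e$ in all. Summed over outliers, it says that their weighted score \emph{after} a round equals $1/\lambda$ times the weight they just lost. They have only $\e$ to lose, so their remaining score, averaged over the rounds, is at most $\e/(\lambda T)=\xi$.

\emph{The filter is thus safe in every round and effective in an average round, for every $T$, with nothing to test.} We will see that an average guarantee is enough.

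\subsection{Related work}

\textbf{Nearly-linear time.}
Cheng, Diakonikolas and Ge \cite{CDG} obtained time $\tO(nd/\e^6)$. Depersin and Lecu\'e \cite{DL} obtained nearly-linear time for bounded covariance concurrently with \cite{DHL}. Diakonikolas, Kane, Kongsgaard, Li and Tian \cite{DKKLT} replaced the matrix multiplicative weights of \cite{DHL} by a potential, the trace of a power of the covariance, using an inequality from \cite{JLT}. Diakonikolas, Kane, Pensia and Pittas \cite[Section 3]{DKPP22} extended this to both cases by subtracting a multiple of the identity from the covariance. Theirs is the simplest proof of both cases that we know; see also the book \cite[Chapter 3]{DK}. Each of its rounds estimates an eigenvalue, tests it, builds a sketch, and runs an inner filter to a stopping condition. For robust PCA, the same authors \cite{DKPP23} replaced the sketch by one random power iterate, still followed by an inner filter.

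We borrow the potential, the shift and the single random direction from these papers. In particular, Lemma~\ref{lem:progress} adapts the argument of \cite{DKPP23}. What we add is the update \eqref{eq:implicit} and its averaged analysis. Together they remove the inner filter, the tests, and the comparison of inlier and outlier losses.

\textbf{Fixed step sizes.}
Filters with prescribed steps are analyzed through regret bounds in \cite{HLZ,ZJS,ORT}. The number of such steps grows with the squared diameter of the data; in \cite{HLZ} it is $O(d)$ after pruning. Filters tolerating every $\e<1/2$ also appear in \cite{HLZ,ZJS}. The update \eqref{eq:implicit} is the backward Euler step for $\dot w_i=-\tau_iw_i$. Implicit steps are familiar in online learning \cite{KB}, but we have not seen this use of them in filtering.

\textbf{Conditions on the inliers.}
Our goodness condition is a form of \emph{stability}, and the mean bound in Lemma~\ref{lem:geometry} is the standard certificate for stable sets \cite{DKKLMS,DK}. For bounded covariance we verify the condition by the barrier method of \cite{BSS}, which was applied to random samples in \cite{SV}. The logarithm-free rate this gives is known, with better dependence on the failure probability, by other methods \cite{DL,DKP,ORT}.

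\subsection{Robust mean estimation: result and proof overview}

\begin{definition}
An \emph{$\e$-corrupted sample} from $D$ is obtained by drawing $n$ independent points from $D$ and letting an adversary, who sees all of them, replace at most $\e n$ by arbitrary vectors.
\end{definition}

The following is the main theorem of \cite{DHL}, with the logarithmic factor removed from the first bound.

\begin{theorem}\label{thm:intro}
Fix $\e_0<1/2$ and let $0<\e\le\e_0$. Let $D$ be a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma$. From an $\e$-corrupted sample of any size $n$, one can compute in time $\tO(nd)$ a vector $\hat\mu$ such that, with probability at least $0.99$,
\[
\|\hat\mu-\mu\|\le
\begin{cases}
O\big(\sqrt\e+\sqrt{d/n}\big)&\text{if }\Sigma\preceq I,\\[2pt]
O\big(\e\sqrt{\log(1/\e)}+\sqrt{d/n}\big)&\text{if $D$ is sub-Gaussian and }\Sigma=I.
\end{cases}
\]
\end{theorem}

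The proof follows the weighted second moment matrix $P$ of the outliers. The algorithm cannot see $P$, but a shifted covariance $B$ approximates it, and a small $\|B\|$ certifies the weighted mean (Lemma~\ref{lem:geometry}). By \eqref{eq:implicit}, $P$ is small on average along the directions just filtered (Lemma~\ref{lem:filter}). These directions are $B^pg$ with $g$ Gaussian and $p\approx\log d$. When $P$ becomes small along such a direction, $\tr B^{2p+1}$ drops by a constant factor in expectation, unless $\|B\|$ is already small (Lemma~\ref{lem:progress}). The AM--GM inequality combines the last two statements.

\section{Robust mean estimation: formal results and preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\ip{A,A'}=\tr(AA')$ for symmetric matrices, and $x_+=\max(x,0)$. Arithmetic operations and Gaussian samples have unit cost. We call $D$ \emph{sub-Gaussian} if $\E_{Y\sim D}\exp(\ip{Y-\mu,v}^2/K^2)\le2$ for all unit $v$, where $K$ is a fixed constant on which our constants may depend. The definition in \cite{DHL}, that even moments are at most those of a standard Gaussian, implies this with $K=2$.

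\subsection{Our results}

In both theorems, $\e\in(0,1/2)$ and $\delta\in(0,1)$ are given, and the input is an $\e$-corrupted sample of size $n$ from a distribution $D$ on $\R^d$ with mean $\mu$. The output $\hat\mu$ is that of Algorithm~\ref{alg} with the parameters chosen in Section~\ref{sec:together}. The running time is
\begin{equation}\label{eq:time}
O\Big(nd\,\log(2d)\,\big(\log(2d)\log(2nd)+\log(1/\delta)\big)\Big).
\end{equation}

\begin{theorem}\label{thm:cov}
If $D$ has covariance at most $I$, then with probability at least $1-\delta$,
\[
\|\hat\mu-\mu\|\le\frac1{1-2\e}\cdot O\bigg(\sqrt\e+\sqrt{\frac d{n\delta}}\bigg).
\]
\end{theorem}

\begin{theorem}\label{thm:sg}
If $D$ is sub-Gaussian with covariance $I$, then with probability at least $1-\delta$,
\[
\|\hat\mu-\mu\|\le\frac1{1-2\e}\cdot O\bigg(\e\sqrt{\log(1/\e)}+\sqrt{\frac{d+\log(1/\delta)}n}\bigg).
\]
\end{theorem}

Taking $\delta=0.01$ gives Theorem~\ref{thm:intro}. These statements also imply the two formal theorems in \cite[Section 2.1]{DHL}, which assume that $\e$ is sufficiently small. No estimator can tolerate the corruption of half the points. We have not tried to optimize constants.

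\subsection{Weighted points}

For points $X_1,\dots,X_n$ and nonnegative weights $w\ne0$, let
\[
|w|=\sum_iw_i,\qquad \mu(w)=\frac1{|w|}\sum_iw_iX_i,\qquad M(w)=\sum_iw_i(X_i-\mu(w))(X_i-\mu(w))^\top .
\]
Since $v^\top M(w)v=\min_{c\in\R}\sum_iw_i(\ip{X_i,v}-c)^2$, lowering weights lowers $M$:
\begin{equation}\label{eq:monotone}
w'\le w\text{ coordinatewise}\quad\Longrightarrow\quad M(w')\preceq M(w).
\end{equation}
Let $\med(v)$ be the $\lceil n/2\rceil$-th smallest of the $n$ numbers $\ip{X_i,v}$. It does not depend on the weights, and can be computed in time $O(nd)$.

\subsection{Two standard inequalities}

\begin{fact}[\cite{JLT}]\label{fact:trace}
If $0\preceq A\preceq B$ and $q\ge2$ is an integer, then $\tr A^q\le\tr(B^{q-1}A)$.
\end{fact}
\begin{proof}
Let $u_j$ be an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_j$. Jensen's inequality gives $u_j^\top B^{q-1}u_j\ge(u_j^\top Bu_j)^{q-1}\ge\alpha_j^{q-1}$. Multiply by $\alpha_j$ and sum over $j$.
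\end{proof}

\begin{fact}[Azuma--Hoeffding \cite{Hoe}]\label{fact:azuma}
If $Z_1,\dots,Z_T\in[0,b]$ each have conditional mean at most $a$ given the past, then $\Pr[\frac1T\sum_tZ_t>a+s]\le\exp(-2Ts^2/b^2)$ for all $s>0$.
\end{fact}

\section{A fixed-step algorithm for robust mean estimation}\label{sec:main}

The distribution enters the proof only through the following deterministic condition.

\begin{definition}\label{def:good}
Points $Y_1,\dots,Y_n$ are \emph{$(\eta,R)$-good} around $\mu$ if, for every unit vector $v$, the numbers $y_i=\ip{Y_i-\mu,v}$ satisfy
\[
\Big|\frac1n\sum_iy_i\Big|\le\eta R,\qquad
\Big|\frac1n\sum_iy_i^2-1\Big|\le\eta R^2,\qquad
\frac1n\sum_i(y_i^2-R^2)_+\le\eta R^2 .
\]
\end{definition}

Both kinds of distribution produce good points. In the next two lemmas, which are proved in Appendix~\ref{app}, $Y_1,\dots,Y_n$ are independent draws from $D$, $\eta\in(0,1/4]$ and $\delta\in(0,1)$.

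\begin{lemma}\label{lem:cov}
Suppose $D$ has covariance at most $I$, and let $R=\eta^{-1}\sqrt{2\eta+4d/(n\delta)}$. With probability at least $1-\delta$, the $Y_i$ can be made $(\eta,R)$-good around $\mu$ by replacing at most $\eta n$ of them.
\end{lemma}

\begin{lemma}\label{lem:sg}
Suppose $D$ is sub-Gaussian with covariance $I$, and let $R=C\big(\sqrt{\ln(1/\eta)}+\eta^{-1}\sqrt{(d+\ln(1/\delta))/n}\big)$ for a large enough constant $C$. With probability at least $1-\delta$, the $Y_i$ are $(\eta,R)$-good around $\mu$.
\end{lemma}

\subsection{The good set}\label{sec:setting}

For the rest of this section, let $R>0$, $0<\eta\le\e$ and $\e+\eta\le1/2$. Let $Y_1,\dots,Y_n$ be $(\eta,R)$-good around $\mu$. The input $X_1,\dots,X_n$ has $X_i=Y_i$ for $i\in S_g$, and the set $S_b$ of all other indices has size at most $\e n$. The algorithm commutes with translations, so we assume $\mu=0$. Define
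\[
\xi=\e R^2,\qquad B(w)=M(w)-(1-41\xi)I,\qquad P(w)=\sum_{i\in S_b}w_iX_iX_i^\top .
\]
Call $w\in[0,1/n]^n$ \emph{admissible} if $\sum_{i\in S_g}(1/n-w_i)\le\eta$.

\subsection{A geometric lemma}

\begin{lemma}\label{lem:geometry}
If $w$ is admissible, then
\[
\tfrac14P(w)+\xi I\preceq B(w)\preceq P(w)+42\xi I
\qquad\text{and}\qquad
\|\mu(w)\|^2\le144\,\e\,\|B(w)\| .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $v$, and put $x_i=\ip{X_i,v}$, $y_i=\ip{Y_i,v}$ and $h=v^\top P(w)v$. Let $a_i$ be the weight missing from $Y_i$, so that $a_i=1/n-w_i$ on $S_g$ and $a_i=1/n$ on $S_b$. Then $\sum_ia_i\le\e+\eta\le2\e$. Since $y_i^2\le R^2+(y_i^2-R^2)_+$, goodness gives $\sum_ia_iy_i^2\le3\xi$. Cauchy--Schwarz then gives $|\sum_ia_iy_i|\le\sqrt{6\e\xi}$. Subtract these sums from the first two averages in Definition~\ref{def:good}. As $\eta R\le\sqrt{\e\xi}$ and $(1+\sqrt6)^2<12$, we get
\[
\Big(\sum_{i\in S_g}w_ix_i\Big)^2\le12\e\xi,\qquad 1-4\xi\le\sum_{i\in S_g}w_ix_i^2\le1+\xi .
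\]
Let $\beta=\sum_{i\in S_b}w_i\le\e$. The weight of $S_g$ is at least $1-\e-\eta\ge1/2$, so $|w|\ge1/2$ and $\beta\le|w|/2$. By Cauchy--Schwarz, $(\sum_{i\in S_b}w_ix_i)^2\le\beta h$. Using $(a+b)^2\le3a^2+\frac32b^2$, we find that $s=\sum_iw_ix_i$ satisfies
\[
s^2\le36\e\xi+\tfrac32\beta h,\qquad\text{and so}\qquad s^2/|w|\le36\xi+\tfrac34h .
\]
Hence $v^\top M(w)v=\sum_{i\in S_g}w_ix_i^2+h-s^2/|w|$ lies between $1-40\xi+h/4$ and $1+\xi+h$. This is the first claim. For the second, $\ip{\mu(w),v}^2\le4s^2\le144\e(\xi+h/4)\le144\e\|B(w)\|$.
\end{proof}

\subsection{Algorithm description}

Algorithm~\ref{alg} first discards points that are extremely far from the coordinatewise median. In each round it then scores a point by the squared distance from its projection to an interval around the median projection.

\begin{algorithm}[ht]
\caption{\alg$(X_1,\dots,X_n;\e,R,\delta)$}\label{alg}
\begin{algorithmic}[1]
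\STATE Let $p=\lceil\log_2(2d)\rceil$, $q=2p+1$ and $T=\lceil4q\ln(78nd)+288\ln(1/\delta)\rceil$.
\STATE Let $c=(\med(e_1),\dots,\med(e_d))$. Set $w_i^0=1/n$ if $\|X_i-c\|_\infty\le4R\sqrt n$, and $w_i^0=0$ otherwise.
\FOR{$t=1,\dots,T$}
\STATE Draw $g_t\sim\mathcal N(0,I)$, and let $v_t$ be the unit vector in the direction of $B(w^{t-1})^pg_t$.
\STATE For each $i$, let $\tau_i^t=\big(|\ip{X_i,v_t}-\med(v_t)|-3R\big)_+^2$ and $w_i^t=w_i^{t-1}\big/\big(1+\tau_i^t/(TR^2)\big)$.
\ENDFOR
\RETURN $\mu(w^T)$
\end{algorithmic}
\end{algorithm}

Multiplying a vector by $B(w)$ takes time $O(nd)$ without forming the matrix. The total time is therefore $O(Tp\,nd)$, which is \eqref{eq:time}. On inputs outside the setting of Section~\ref{sec:setting} a division by zero may occur, and the algorithm then returns any vector.

\subsection{Correctness of \alg}

\begin{theorem}\label{thm:det}
In the setting of Section~\ref{sec:setting}, $\|\mu(w^T)-\mu\|=O(\e R)$ with probability at least $1-\delta$.
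\end{theorem}

We need two lemmas. The first is about the update and uses no randomness.

\begin{lemma}\label{lem:filter}
We have $\|P(w^0)\|\le36nd\,\xi$. Whatever unit vectors $v_1,\dots,v_T$ are used, all the $w^t$ are admissible, and
\[
\frac1T\sum_{t=1}^Tv_t^\top P(w^t)v_t\le52\,\xi .
\]
\end{lemma}

In particular $B(w^{t-1})\succeq\xi I$ by Lemma~\ref{lem:geometry}, so each $v_t$ is almost surely well defined. The second lemma is about the direction, and concerns the potential $\Phi(w)=\tr B(w)^q$.

\begin{lemma}\label{lem:progress}
Let $w$ be admissible, let $g\sim\mathcal N(0,I)$, and let $v$ be the unit vector in the direction of $B(w)^pg$. There is a function $Z=Z(w,g)\in[0,4]$ with $\E_gZ\le1/3$ such that, simultaneously for all admissible $w'\le w$,
\[
\frac{\Phi(w')}{\Phi(w)}\le Z+\frac{O\big(\xi+v^\top P(w')v\big)}{\|B(w)\|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det} from Lemmas~\ref{lem:filter} and~\ref{lem:progress}]
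By \eqref{eq:monotone} and Lemmas~\ref{lem:geometry} and~\ref{lem:filter},
\[
\xi I\preceq B(w^T)\preceq\dots\preceq B(w^0)\preceq78nd\,\xi I .
\]
Thus $\Phi(w^T)/\Phi(w^0)\ge(78nd)^{-q}\ge e^{-T/4}$. Let $Z_t=Z(w^{t-1},g_t)$. By Fact~\ref{fact:azuma}, $\frac1T\sum_tZ_t\le1/2$ except with probability $e^{-T/288}\le\delta$. On this event, the AM--GM inequality and the two lemmas give
\[
\frac34<e^{-1/4}\le\bigg(\frac{\Phi(w^T)}{\Phi(w^0)}\bigg)^{1/T}\le\frac1T\sum_{t=1}^T\frac{\Phi(w^t)}{\Phi(w^{t-1})}\le\frac12+\frac{O(\xi)}{\|B(w^T)\|}.
\]
So $\|B(w^T)\|=O(\xi)$, and Lemma~\ref{lem:geometry} gives $\|\mu(w^T)\|=O(\sqrt{\e\xi})=O(\e R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
\emph{Medians.} Let $v$ be a unit vector. By the third condition of goodness, at most $\eta n/3$ indices have $|\ip{Y_i,v}|>2R$. So fewer than $n/2$ have $|\ip{X_i,v}|>2R$, and therefore $|\med(v)|\le2R$.

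\emph{Initial weights.} The same condition bounds every coordinate of every $Y_i$ by $R\sqrt{1+\eta n}\le2R\sqrt n$. Since $\|c\|_\infty\le2R$, no point of $S_g$ is discarded. Every point that is kept has $\|X_i\|_\infty\le6R\sqrt n$, so $\|P(w^0)\|\le\e\cdot36R^2nd$.

\emph{Rounds.} Write $x_i=\ip{X_i,v_t}$. From $|\med(v_t)|\le2R$ we get $|x_i|-5R\le\sqrt{\tau_i^t}\le(|x_i|-R)_+$. Hence
\[
\tau_i^t\le(x_i^2-R^2)_+\qquad\text{and}\qquad x_i^2\le2\tau_i^t+50R^2 .
\]
The update satisfies $w_i^t\tau_i^t=TR^2(w_i^{t-1}-w_i^t)$. Summing over $S_g$ and using goodness,
\[
\sum_{i\in S_g}(w_i^{t-1}-w_i^t)\le\frac1{TR^2}\cdot\frac1n\sum_{i\in S_g}(x_i^2-R^2)_+\le\frac\eta T ,
\]
so $w^0,\dots,w^T$ are admissible. Summing over $S_b$ instead,
\[
v_t^\top P(w^t)v_t=\sum_{i\in S_b}w_i^tx_i^2\le2TR^2\sum_{i\in S_b}(w_i^{t-1}-w_i^t)+50\xi .
\]
Over $t=1,\dots,T$ the differences telescope to at most $\e$, and the total is at most $52T\xi$.
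\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Write $B=B(w)$ and $U=B^{2p}/\tr B^{2p}$. Call an index $i\in S_b$ \emph{missed} if $X_i^\top UX_i>10^4\ip{X_i,v}^2$. We have
\[
X_i^\top UX_i=\frac{\|B^pX_i\|^2}{\tr B^{2p}},\qquad \ip{X_i,v}^2=\frac{\ip{B^pX_i,g}^2}{\|B^pg\|^2}.
\]
The standard Gaussian density is below $0.4$, so $\ip{B^pX_i,g}^2<\|B^pX_i\|^2/400$ has probability at most $1/24$. By Markov's inequality, $\|B^pg\|^2>24\tr B^{2p}$ also has probability at most $1/24$. As $400\cdot24<10^4$, each index is missed with probability at most $1/12$. Set
\[
Z=\frac1{\ip{U,B}}\sum_{i\text{ missed}}w_iX_i^\top UX_i .
\]
The same sum over all of $S_b$ equals $\ip{U,P(w)}$, which is at most $4\ip{U,B}$ by Lemma~\ref{lem:geometry}. Hence $Z\in[0,4]$ and $\E Z\le1/3$.

Now let $w'\le w$ be admissible, so that $0\preceq B(w')\preceq B$. Apply Fact~\ref{fact:trace} and Lemma~\ref{lem:geometry}, and split $S_b$ into the missed indices and the rest:
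\[
\frac{\Phi(w')}{\Phi(w)}\le\frac{\ip{U,B(w')}}{\ip{U,B}}\le\frac{42\xi+\ip{U,P(w')}}{\ip{U,B}}\le Z+\frac{42\xi+10^4\,v^\top P(w')v}{\ip{U,B}} .
\]
Finally, H\"older's inequality gives $\tr B^{q-1}\le d^{1/q}(\tr B^q)^{1-1/q}$. Since $q\ge\log_2d$, it follows that $\ip{U,B}\ge(\tr B^q/d)^{1/q}\ge\|B\|/2$.
\end{proof}

\section{Robust mean estimation: completing the proofs}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:cov} and~\ref{thm:sg}]
Let $\eta=\e(1/2-\e)\le1/16$ and $\e'=\e+\eta$. Then $\e'+\eta=2\e(1-\e)\le1/2$ and $\e'/\eta\le3/(1-2\e)$. Take $R$ from Lemma~\ref{lem:cov} or Lemma~\ref{lem:sg}, as appropriate, with failure probability $\delta/2$. Run \alg{} with parameters $(\e',R,\delta/2)$.

With probability at least $1-\delta/2$, the input differs from an $(\eta,R)$-good sequence in at most $\e'n$ places. By Theorem~\ref{thm:det}, with probability at least $1-\delta$ overall, the error is $O(\e'R)=O(\eta R)/(1-2\e)$. Substitute the value of $R$. Both theorems follow, because $\eta\le\e$ and the functions $\sqrt x$ and $x\sqrt{\ln(1/x)}$ increase on $(0,1/2)$.
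\end{proof}

\appendix
\section{Deferred proofs from Section~\ref{sec:main}}\label{app}

Throughout we take $\mu=0$.

\subsection{Proof of Lemma~\ref{lem:cov}}

We go through the samples in order, and replace by $0$ any sample that would bring the second moment too close to a moving barrier. This happens only in the analysis. Let $N_0=uI$ with $u=4d/(\eta\delta)$. For $i=1,\dots,n$, put
\[
Q_i=N_{i-1}+2I,\qquad Y_i'=Y_i\cdot\mathbf 1\{Y_i^\top Q_i^{-1}Y_i\le\tfrac12\},\qquad N_i=Q_i-Y_i'Y_i'^\top .
\]
By induction $N_i\succeq Q_i/2\succ0$. In particular $N_n\succ0$, which says that
\begin{equation}\label{eq:second}
\frac1n\sum_iY_i'Y_i'^\top\preceq\Big(2+\frac un\Big)I=\eta R^2I .
\end{equation}
Since $\eta R^2\ge1$, this gives the second and third conditions of goodness for the $Y_i'$.

\emph{Few samples are replaced.} Let $\E_i$ denote expectation given $Y_1,\dots,Y_{i-1}$. The Sherman--Morrison formula gives $\tr N_i^{-1}\le\tr Q_i^{-1}+2Y_i^\top Q_i^{-2}Y_i$. Therefore
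\[
\E_i\tr N_i^{-1}\le\tr(Q_i^{-1}+2Q_i^{-2})\le\tr N_{i-1}^{-1},
\]
where the last step uses $\frac1{x+2}+\frac2{(x+2)^2}\le\frac1x$ for $x>0$. So $\E\tr Q_i^{-1}\le\E\tr N_{i-1}^{-1}\le d/u$. Let $\pi_i$ be the conditional probability that $Y_i$ is replaced. Markov's inequality gives $\pi_i\le2\tr Q_i^{-1}$, and hence $\E\pi_i\le\eta\delta/2$. By Markov's inequality again, at most $\eta n$ samples are replaced, except with probability $\delta/2$.

\emph{The mean is small.} Let $b_i=\E_iY_i'=-\E_i[Y_i\mathbf 1\{Y_i\text{ is replaced}\}]$. Cauchy--Schwarz in each direction gives $\|b_i\|^2\le\pi_i$. The vectors $Y_i'-b_i$ are martingale differences with $\E\|Y_i'-b_i\|^2\le d$. Thus
\[
\E\Big\|\frac1n\sum_iY_i'\Big\|^2\le\frac{2d}n+\frac2n\sum_i\E\pi_i\le\frac{2d}n+\eta\delta=\frac\delta2(\eta R)^2 .
\]
By Markov's inequality, the first condition of goodness holds except with probability $\delta/2$. \qed

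\subsection{Proof of Lemma~\ref{lem:sg}}

We use two textbook facts \cite[Sections 2.6--2.8, 4.2 and 4.4]{Ver}.
\begin{itemize}
\item There is a set $\mathcal U$ of at most $9^d$ unit vectors such that $\|z\|\le2\max_{u\in\mathcal U}\ip{z,u}$ for every vector $z$, and $\|A\|\le2\max_{u\in\mathcal U}|u^\top Au|$ for every symmetric matrix $A$.
\item (Hoeffding, Bernstein.) With probability at least $1-2e^{-t}$, the average of $n$ independent copies of $W$ is within $O(L\sqrt{t/n})$ of $\E W$ if $\E e^{W^2/L^2}\le2$. The same holds with deviation $O(L\sqrt{t/n}+Lt/n)$ if $\E e^{|W|/L}\le2$.
\end{itemize}

The first inequality for $\mathcal U$ implies that the unit ball lies in the convex hull of $2\mathcal U$. The function $F(v)=\frac1n\sum_i(\ip{Y_i,v}^2-R^2)_+$ is convex, so on the unit ball it is at most $\max_{u\in\mathcal U}F(2u)$.

For $u\in\mathcal U$ and $y=\ip{Y,u}$, apply the second fact to the three variables $y$, $y^2$ and $(4y^2-R^2)_+$, with $L=K$, $K^2$ and $4K^2$ respectively. The first two have means $0$ and $1$. Since $x_+\le e^x$, the third has mean at most
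\[
4K^2\,\E\exp\Big(\frac{4y^2-R^2}{4K^2}\Big)\le8K^2e^{-R^2/(4K^2)}\le8K^2\eta ,
\]
provided $C\ge2K$. Take $t=\ln(6\cdot9^d/\delta)$ and write $\Delta=(d+\ln(1/\delta))/n$, so that $t/n=O(\Delta)$. By a union bound, with probability at least $1-\delta$ the three left-hand sides in Definition~\ref{def:good} are, for all unit $v$, at most
\[
O(\sqrt\Delta),\qquad O(\sqrt\Delta+\Delta),\qquad O(\eta+\sqrt\Delta+\Delta),
\]
with constants independent of $C$. On the other hand, $\eta R\ge C\sqrt\Delta$ and $\eta R^2\ge C^2(\eta+\Delta/\eta)$. The quantity $\eta+\Delta/\eta$ is at least each of $\eta$, $\sqrt\Delta$ and $\Delta$. All three conditions therefore hold when $C$ is large enough. \qed

\end{document}
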